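\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\title{Limits of the trivial bundle in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for every $r$, the specializations of the trivial bundle $\OO_C^r$ on a hyperelliptic curve $C$: they are the bundles of degree $0$ which carry a filtration symmetric under the hyperelliptic involution. On an arbitrary curve of genus $\geq 2$ we classify the specializations of a generic bundle of any rank. We also prove that on any curve the bundles of rank $r$ with trivial determinant are all specializations of $\OO_C^r$, apart from a bounded family.
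\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ and $E$ be vector bundles on a smooth projective complex curve $C$ of genus $g$. One says that $E$ is a \emph{limit} of $P$ if it is the special member of an algebraic family of vector bundles, parametrized by a curve, whose other members are isomorphic to $P$. Beauville \cite{B} asked for a classification of the limits of $\OO_C^r$. He obtained it for $r=2$ when $C$ is Brill--Noether--Petri general or hyperelliptic; the limits are then sums of two line bundles. Ballico \cite{Ba} gave further existence and non-existence results, including indecomposable limits of arbitrary rank. As far as we know, no classification was available for $r\geq 3$ on any curve of genus $\geq 2$.

Our main result answers the question in all ranks for hyperelliptic curves, and so for all curves of genus $1$ or $2$. Let us say that a coherent sheaf $E$ is \emph{of type} $(I_1,\dots,I_n)$ if it has a filtration by coherent subsheaves $0=E_0\subset E_1\subset\dots\subset E_n=E$ with $E_j/E_{j-1}\cong I_j$. The $I_j$ may have torsion, even if $E$ is a vector bundle.

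\begin{thm}\label{hyp}
Let $\pi:C\to\PP^1$ be a double covering, $\iota$ its involution, and $H=\pi^*\OO_{\PP^1}(1)$. For a coherent sheaf $I$ on $C$, put $\widetilde I:=\iota^*I\otimes H^{-g-1}$. A vector bundle of rank $r$ and degree $0$ on $C$ is a limit of $\OO_C^r$ if and only if it is of type
\begin{equation}\label{sym}
(I_1,\dots,I_n,\ \pi^*F,\ \widetilde I_n,\dots,\widetilde I_1)
\end{equation}
for some coherent sheaves $I_1,\dots,I_n$ on $C$ $(n\geq 0)$ and $F$ on $\PP^1$.
\end{thm}

No condition is imposed on the $I_j$, on $F$, or on the extension classes. For $r=2$ one recovers the list of \cite{B}. We work out the case $r=3$ in \S\ref{ex}; indecomposable limits already occur there.

The other two results hold on every curve. A \emph{Higgs field} on $P$ is a homomorphism $P\to P\otimes K_C$, and $P$ is \emph{very stable} if it has no nonzero nilpotent Higgs field. For $g\geq 2$, a generic bundle of given rank and degree is very stable \cite{La}.

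\begin{thm}\label{gen}
Let $P$ be a very stable vector bundle. A vector bundle $E$ is a limit of $P$ if and only if there are coherent sheaves $I_1,\dots,I_n$ such that $E$ is of type $(I_1,\dots,I_n)$ and $P$ is of type $(I_n,\dots,I_1)$.
\end{thm}

\begin{thm}\label{bound}
Let $E$ be a vector bundle of rank $r$ with trivial determinant. If $E$ has a subbundle of degree $>rg$, or a subbundle of degree $>(r-1)g$ whose rank is prime to $r$, then $E$ is a limit of $\OO_C^r$. In particular, the bundles of rank $r$ with trivial determinant which are not limits of $\OO_C^r$ form a bounded family.
\end{thm}

The bound $(r-1)g$ is optimal for all $r\geq 2$, on every curve of positive genus (Remark \ref{sharp}). When $C$ is not hyperelliptic we do not determine all the limits of $\OO_C^r$ inside the remaining bounded family.

Filtrations as in Theorem \ref{gen} are called \emph{opposite}. They come from the comparison of two lattices, and are familiar from the theory of S-completeness \cite{AHH}. Weissmann and Zhang \cite{WZ} showed that two sheaves have opposite filtrations exactly when they are the special members of two generically isomorphic families. In our problem one of the two families must be \emph{constant}, and this is obstructed by nilpotent Higgs fields on $P$ (\S\ref{generic}). The trivial bundle has many of these. On a hyperelliptic curve we get around the difficulty by comparing the family with its conjugate under $\iota$, rather than with the constant family. This leads us to replace $\OO_C^r$ by another bundle pulled back from $\PP^1$, for which the obstruction always vanishes.

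\section{Generic bundles}\label{generic}

Closures are taken in the stack of coherent sheaves on $C$, or in a product of copies of it. The isomorphism class of $P$ is an orbit in a Quot scheme, so a vector bundle is a limit of $P$ if and only if it lies in the closure of $\{P\}$.

We fix coherent sheaves $I_1,\dots,I_n$ on $C$. We start by placing all the sheaves of type $(I_1,\dots,I_n)$ or $(I_n,\dots,I_1)$ in one linear chart.

\begin{lem}\label{chart}
There exist a representation $T=T_-\oplus T_0\oplus T_+$ of $\C^*$, decomposed according to the sign of the weights, an invariant analytic neighborhood $\Omega$ of $0$ in $T$, and a flat family $(\mathcal F_u)_{u\in\Omega}$ of coherent sheaves on $C$, with the following properties.
\begin{itemize}
\item[\rm (a)] The family is versal at each point, and $\mathcal F_{s\cdot u}\cong\mathcal F_u$ for $s\in\C^*$.
\item[\rm (b)] Each sheaf $E$ of type $(I_1,\dots,I_n)$ is isomorphic to $\mathcal F_e$ for some $e\in T_+$.
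\item[\rm (c)] Each filtered sheaf $P$ of type $(I_n,\dots,I_1)$ is isomorphic to $\mathcal F_p$ for some $p\in T_-$. Any first order deformation of $P$ to which the filtration extends, with flat quotients, is induced by a tangent vector at $p$ lying in $T_-\oplus T_0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an ample line bundle $\OO_C(1)$ such that all $I_j(1)$ are globally generated with $H^1=0$. Put $U_j=H^0(I_j(1))$ and $U=\bigoplus U_j$. Let $R$ be the open subscheme of the Quot scheme formed by the quotients $U\otimes\OO_C(-1)\to G$, with the rank and degree of $\bigoplus I_j$, such that $H^1(G(1))=0$ and $U\to H^0(G(1))$ is bijective. It is smooth, and the universal family is everywhere versal. Let $\C^*$ act on $U_j$ with weight $j$. The quotient $\bigoplus I_j$ defines a fixed point $o\in R$.

If $E$ is of type $(I_1,\dots,I_n)$, we lift each $U_j$ to $H^0(E_j(1))$. We obtain a point $e\in R$ for which $E_j$ is generated by $U_1\oplus\dots\oplus U_j$. The Rees construction \cite[Lemma 4.4.3]{HL} shows that the orbit of $e$ tends to $o$ at one of its ends. Inverting the action if necessary, we have $s\cdot e\to o$ for $s\to 0$. In the same way $P$ gives a point $p\in R$ with $s\cdot p\to o$ for $s\to\infty$. Given a filtered first order deformation of $P$, the liftings of the $U_j$ extend to it, since $H^1(I_j(1))=0$ for all $j$. This gives a point $v\in R(\C[\varepsilon])$ above $p$, and the Rees construction over $\C[\varepsilon]$ shows that $s\mapsto s\cdot v$ extends to $s=\infty$.

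The point $o$ has an invariant affine neighborhood. By Luna's slice theorem \cite{Lu}, some invariant analytic neighborhood of $o$ is equivariantly isomorphic to an invariant neighborhood $\Omega$ of $0$ in $T:=T_oR$. It contains $e$ and $p$, because their orbits accumulate at $o$. In these linear coordinates, the three limit statements above say that $e\in T_+$, that $p\in T_-$, and that the vector $v$ has no component in $T_+$.
\end{proof}

The chart gives at once the following fact, which is part of the result of \cite{WZ} quoted above.

\begin{lem}\label{insep}
If $E$ is of type $(I_1,\dots,I_n)$ and $P$ is of type $(I_n,\dots,I_1)$, then $(E,P)$ lies in the closure of the set of pairs $(G,G)$.
\end{lem}

\begin{proof}
The points $(s^{-1}\cdot p,\,0,\,e)$ and $(p,\,0,\,s\cdot e)$ of $T$ are in the same orbit. When $s\to 0$ they tend to $e$ and $p$ respectively.
\end{proof}

Let $P$ be a vector bundle with a filtration $(P_j)$ by coherent subsheaves. We say that a Higgs field $\theta$ \emph{lowers} the filtration if $\theta(P_j)\subset P_{j-1}\otimes K_C$ at the generic point of $C$, for all $j$. Such a field is nilpotent. Recall that the space of Higgs fields is Serre dual to $H^1(\sEnd(P))$.

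\begin{prop}\label{trans}
Let $(P_z)_{z\in Z}$ be a family of vector bundles parametrized by a smooth variety, and let $P=P_{z_0}$ have a filtration of type $(I_n,\dots,I_1)$. Assume that no nonzero Higgs field lowering this filtration is orthogonal to the image of the Kodaira--Spencer map $T_{z_0}Z\to H^1(\sEnd(P))$. Then every sheaf of type $(I_1,\dots,I_n)$ lies in the closure of $\{P_z\}_{z\in Z}$.
\end{prop}

\begin{proof}
Let $\mathfrak p\subset\sEnd(P)$ be the subsheaf of endomorphisms which preserve the filtration. By Serre duality, a Higgs field $\theta$ is orthogonal to the image of $H^1(\mathfrak p)$ if and only if $\tr(\theta a)=0$ for all local sections $a$ of $\mathfrak p$. This means that $\theta$ lowers the filtration. Thus our hypothesis says that $H^1(\sEnd(P))$ is spanned by the images of $T_{z_0}Z$ and $H^1(\mathfrak p)$.

We use the notation of Lemma \ref{chart} and of its proof. Shrink $Z$ around $z_0$, and let $Z'\to Z$ be the bundle of isomorphisms $U\to H^0(P_z(1))$. There is a natural morphism $\varphi:Z'\to R$, which sends a point $z'_0$ above $z_0$ to $p$. The kernel of $T_pR\to H^1(\sEnd(P))$ is tangent to the $\mathrm{GL}(U)$-orbit of $p$, so it lies in the image of $d\varphi$. A class in $H^1(\mathfrak p)$ gives a locally trivial filtered deformation of $P$, which by (c) comes from $T_-\oplus T_0$. Hence
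\[d\varphi(T_{z'_0}Z')+(T_-\oplus T_0)=T.\]
In other words, the component of $\varphi$ in $T_+$ is a submersion at $z'_0$; its value there is $0$.

We conclude as in the inclination lemma of dynamical systems. Let $e\in T_+$. Using a local section of this submersion we find, for $s$ small, points
\[u(s)=(u_-(s),\,u_0(s),\,s\cdot e)\in\varphi(Z')\]
which tend to $(p,0,0)$ when $s\to 0$. Then $s^{-1}\cdot u(s)=(s^{-1}\cdot u_-(s),\,u_0(s),\,e)$ tends to $e$. By (a), the sheaf attached to $s^{-1}\cdot u(s)$ is isomorphic to some $P_z$. The Proposition now follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The condition is sufficient by Proposition \ref{trans}, with $Z$ a point.

Conversely, let $E$ be a limit of $P$. After a base change we get a discrete valuation ring $\mathfrak o$, with residue field $\C$ and uniformizer $t$, and a vector bundle $\mathcal E$ on $C\times\Spec\mathfrak o$ with special fiber $E$ and $\mathcal E[t^{-1}]=\mathcal P[t^{-1}]$, where $\mathcal P$ is the constant family. For $j\in\mathbb Z$, let $E_j$ be the image of $\mathcal E\cap t^{-j}\mathcal P$ in $E$, and $P^j$ the image of $\mathcal P\cap t^j\mathcal E$ in $P$. These are finite filtrations, the first increasing and the second decreasing. Both $E_j/E_{j-1}$ and $P^j/P^{j+1}$ are isomorphic to
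\[(\mathcal E\cap t^{-j}\mathcal P)\big/\big((\mathcal E\cap t^{-j+1}\mathcal P)+(t\mathcal E\cap t^{-j}\mathcal P)\big).\qedhere\]
\end{proof}

\begin{rem}
Proposition \ref{trans} also gives the limits found in \cite{B} on a Petri curve. Suppose that two independent sections of a line bundle $L$ generate the subsheaf $L_0=L(-D)$. Then $\OO_C^2$ is of type $(L^{-1},\OO_D,L_0)$, while $L\oplus L^{-1}$ is of type $(L_0,\OO_D,L^{-1})$. A lowering Higgs field is a section of $K_C\otimes L_0^{-2}$, hence is zero by the Petri condition.
\end{rem}

Finally we record that a filtered sheaf can follow any deformation of its graded pieces.

\begin{lem}\label{open}
Let $X$ be a set of $n$-tuples of coherent sheaves, and $E$ a sheaf whose type $(I_1,\dots,I_n)$ lies in the closure of $X$. Then $E$ lies in the closure of the set of sheaves having a type in $X$.
\end{lem}

\begin{proof}
Since $\Ext^2$ vanishes on a curve, the stack of extensions is a vector bundle stack over the stack of pairs of sheaves (see \cite[\S 3]{GHS}). By induction, the morphism which sends a filtered sheaf to its successive quotients is smooth, hence open. For an open map, taking inverse images commutes with closure.
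\end{proof}

\section{Hyperelliptic curves}

In this section we keep the notation of Theorem \ref{hyp}. We prove it in the following more precise form.

\begin{prop}\label{main}
Let $E$ be a vector bundle of rank $r$ and degree $0$ on $C$. The following are equivalent:
\begin{itemize}
\item[\rm (i)] $E$ is a limit of $\OO_C^r$;
\item[\rm (ii)] $E$ is of type \eqref{sym} for some coherent sheaves $I_1,\dots,I_n$ and $F$;
\item[\rm (iii)] $E$ lies in the closure of the set of bundles of type $(A,\pi^*F,\widetilde A)$, where $A$ and $F$ are vector bundles, possibly zero, on $C$ and $\PP^1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). We have $\pi_*\OO_C=\OO_{\PP^1}\oplus\OO_{\PP^1}(-g-1)$. Projection onto the second summand, followed by the inclusion of that sheaf in $(\pi_*\OO_C)(-g-1)$, defines a homomorphism
\[\delta:\pi_*\OO_C\longrightarrow(\pi_*\OO_C)(-g-1).\]
Locally on $\PP^1$ we trivialize $\OO_{\PP^1}(-g-1)$ by a section $y$. Then $\pi_*\OO_C=\OO\oplus\OO y$, we have $\iota^*y=-y$, and $\delta(a+by)=b$. Therefore
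\begin{equation}\label{rel}
\delta^2=0,\qquad \delta y+y\delta=1.
\end{equation}
We omit the twists in local computations. We identify a sheaf on $C$ with its direct image on $\PP^1$, equipped with the action of $y$.

Let $\mathfrak o$, $t$ and $\mathcal E$ be as in the proof of Theorem \ref{gen}, with $P=\OO_C^r$. Let $\W$ be the direct image of $\mathcal E$ on $\PP^1\times\Spec\mathfrak o$. The trivialization of $\mathcal E[t^{-1}]$ makes $\delta$ act on $\W[t^{-1}]$, and \eqref{rel} still holds. Choose $n\geq 0$ with $t^n\delta\W\subset\W$. As in the construction of a spectral sequence, we put
\[Z_j=\{w\in\W\mid t^j\delta w\in\W\}\quad(j\geq 0),\qquad B_j=t^j\delta(Z_j)\quad(j\geq 1).\]
These are well defined coherent subsheaves of $\W$: globally, $B_j$ is the image of $Z_j(g+1)$. We have $Z_j\cap t\W=tZ_{j+1}$, hence $B_{j+1}\subset B_j$. Moreover $B_1\subset Z_0$, because $\delta^2=0$. Denoting by a bar the image in $\W/t\W=\pi_*E$, we obtain a filtration
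\begin{equation}\label{filt}
0=\bar B_{n+1}\subset\bar B_n\subset\dots\subset\bar B_1\subset\bar Z_0\subset\bar Z_1\subset\dots\subset\bar Z_n=\pi_*E.
\end{equation}
For $w\in Z_j$, the relation \eqref{rel} gives
\begin{equation}\label{anti}
t^j\delta(yw)=t^jw-y\,t^j\delta w.
\end{equation}
It follows that $Z_j$ is stable under $y$ for $j\geq 0$, and that $\bar B_j$ is stable under $y$ for $j\geq 1$. So \eqref{filt} is a filtration of $E$ by $\OO_C$-submodules.

Let $j\geq 1$, and consider the surjection $Z_j\to\bar B_j/\bar B_{j+1}$ induced by $t^j\delta$. A local section $w$ is in its kernel if and only if $t^j\delta(w-tw')\in t\W$ for some $w'\in Z_{j+1}$, that is, $w\in Z_{j-1}+tZ_{j+1}$. On the other hand $Z_j/(Z_{j-1}+tZ_{j+1})=\bar Z_j/\bar Z_{j-1}$. Restoring the twist, we get an isomorphism
\[\bar Z_j/\bar Z_{j-1}\xrightarrow{\ \sim\ }(\bar B_j/\bar B_{j+1})(-g-1),\]
which anticommutes with $y$ by \eqref{anti}. Thus, if $I_{n+1-j}$ denotes the $\OO_C$-module $\bar B_j/\bar B_{j+1}$, then $\bar Z_j/\bar Z_{j-1}\cong\widetilde I_{n+1-j}$.

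It remains to identify the middle quotient $M=\bar Z_0/\bar B_1=Z_0/(B_1+tZ_1)$. The operator $\delta$ preserves $Z_0$, kills $B_1$, and maps $tZ_1$ to $B_1$. It therefore acts on $M$, where it satisfies \eqref{rel}. Let $F\subset M$ be its kernel, a coherent sheaf on $\PP^1$. Each local section $m$ of $M$ can be written $m=\delta(ym)+y\,\delta m$, so $M=F+yF$. If $a+yb=0$ with $a,b\in F$, applying $\delta$ gives $b=0$, hence $a=0$. So the natural map $\pi^*F\to M$ is an isomorphism, and $E$ is of type \eqref{sym}.

\medskip
(ii) $\Rightarrow$ (iii). Suppose first that $F$ is zero or has positive rank. It then lies in the closure of the locally free sheaves on $\PP^1$. The functor $I\mapsto\widetilde I$ is an exact autoequivalence. Hence $E$ is of type $(A,\pi^*F,\widetilde{A'})$, where $A$ is of type $(I_1,\dots,I_n)$ and $A'$ is of type $(I_n,\dots,I_1)$. By Lemma \ref{insep}, $(A,A')$ lies in the closure of the pairs $(G,G)$. As $A\subset E$ is locally free, we may take $G$ locally free. Then (iii) follows from Lemma \ref{open}.

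Suppose now that $F$ is a torsion sheaf. It lies in the closure of the sheaves $\OO_\Delta$, where $\Delta\subset\PP^1$ is a reduced divisor disjoint from the branch locus. Choosing a point of $C$ above each point of $\Delta$, we write $\pi^*\OO_\Delta\cong J\oplus\widetilde J$. By Lemma \ref{open}, $E$ lies in the closure of the vector bundles of type
\[(I_1,\dots,I_n,J,\ 0,\ \widetilde J,\widetilde I_n,\dots,\widetilde I_1).\]
These satisfy (iii) by the first case, hence so does $E$.

\medskip
(iii) $\Rightarrow$ (i). The rank and degree are locally constant and the set of limits is closed, so we may assume that $E$ is of type $(A,\pi^*F,\widetilde A)$ with $A$ and $F$ locally free. The fiber product $C\times_{\PP^1}C$ is the union of the diagonal and the graph of $\iota$. They meet along the ramification divisor, which belongs to $|H^{g+1}|$. This gives an exact sequence
\[0\to\widetilde A\to\pi^*\pi_*A\to A\to 0.\]
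Put $G=\pi_*A\oplus F$ and $P=\pi^*G$. The filtration $\widetilde A\subset\widetilde A\oplus\pi^*F\subset P$ is of type $(\widetilde A,\pi^*F,A)$, opposite to that of $E$. Let $(G_z)_{z\in Z}$ be a smooth family of vector bundles on $\PP^1$ which is versal at $G$. We claim that Proposition \ref{trans} applies to the family $(\pi^*G_z)$.

The involution $\iota$ acts on $P$, and the image of the Kodaira--Spencer map is the invariant part $H^1(\PP^1,\sEnd(G))$ of $H^1(C,\sEnd(P))$. The Serre pairing is $\iota$-invariant, so a Higgs field $\theta$ orthogonal to this image satisfies $\iota^*\theta=-\theta$. Suppose that $\theta$ also lowers the filtration. At a point $x$ which is not a ramification point we have
\[P_x=A_x\oplus A_{\iota x}\oplus F_{\pi(x)},\]
and the subbundle $\widetilde A$ is the summand $A_{\iota x}$. So $\theta(x)$ kills $A_{\iota x}$ and maps $F_{\pi(x)}$ into $A_{\iota x}$. Likewise $\theta(\iota x)$ kills $A_x$ and maps $F_{\pi(x)}$ into $A_x$. But $\theta(x)$ and $\theta(\iota x)$ are, up to a nonzero scalar, the same endomorphism of $G_{\pi(x)}$. Hence $\theta=0$, which proves the claim.

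Thus $E$ lies in the closure of $\{\pi^*G_z\}$. Each $G_z$ has rank $r$ and degree $0$, and every such bundle on $\PP^1$ is a limit of $\OO_{\PP^1}^r$. Therefore each $\pi^*G_z$ is a limit of $\OO_C^r$, and so is $E$.
\end{proof}

\section{Very unstable bundles}

We now prove Theorem \ref{bound}. The curve $C$ is arbitrary; we may assume $g\geq 1$, the case of $\PP^1$ having just been recalled.

For $k,l\geq 1$, a \emph{system with invariants} $(k,l;d)$ consists of:
\begin{itemize}
\item a vector space $V$ and an exact sequence of vector bundles $0\to N\to V\otimes\OO_C\to Q\to 0$, with $Q$ of rank $k$, $N$ of rank $l$, and $H^1(Q)=H^1(N^*)=0$;
\item a set $S\subset C$ of $d-\deg Q$ points, and lines $\mu_x\subset Q_x$ and $\lambda_x\subset N_x^*$ for $x\in S$.
\end{itemize}
Note that $H^0(N\otimes K_C)=0$ by duality. Let $\mathfrak a\subset\End(V)\otimes\OO_C$ be the subsheaf of endomorphisms which preserve $N$ and all the lines $\mu_x,\lambda_x$. We call the system \emph{good} if $H^0(\mathfrak a\otimes K_C)$ is reduced to the scalar Higgs fields $w\cdot\mathrm{Id}$, with $w\in H^0(K_C)$.

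\begin{lem}\label{dom}
Suppose that there is a good system with invariants $(k,l;d)$. Then every vector bundle of rank $k+l$ with trivial determinant which has a subbundle of rank $k$ and degree $\geq d$ is a limit of $\OO_C^{k+l}$.
\end{lem}

\begin{proof}
Adding points and lines to a good system keeps it good, so it suffices to treat subbundles of degree $d$.

To a system we associate two elementary transforms along $S$: the sheaf $Q^+\supset Q$ of sections with at most a simple pole at each $x\in S$ in the direction $\mu_x$, and the sheaf $N^-\subset N$ of sections killed by the $\lambda_x$. Then $V\otimes\OO_C$ is of type $(N^-,\OO_S,Q)$. A lowering Higgs field is a homomorphism $Q\to N\otimes K_C$; it vanishes because $Q$ is globally generated and $H^0(N\otimes K_C)=0$. A bundle of type $(Q^+,N^-)$ is also of type $(Q,\OO_S,N^-)$, hence is a limit of $V\otimes\OO_C$ by Proposition \ref{trans}.

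Let $\mathcal M$ be the stack of pairs of vector bundles of ranks $k,l$ and degrees $d,-d$ whose determinants are inverse to each other. It is smooth over $\Pic^d(C)$ with irreducible fibers, hence smooth and irreducible. It has codimension $g$ in the stack of all pairs. By Lemma \ref{open}, it is enough to show that the pairs $(Q^+,N^-)$ are dense in $\mathcal M$.

The systems with $V$, $S$ and the invariants fixed form a scheme $Y$. It is smooth, since $H^1(N^*\otimes Q)$ is dual to $\Hom(Q,N\otimes K_C)=0$. We will show that $Y\to\mathcal M$ is smooth at a good system. This amounts to proving that the cokernel of the tangent map
\[\tau:TY\to H^1(\sEnd(Q^+))\oplus H^1(\sEnd(N^-))\]
has dimension $\leq g$.

Let $(\theta',\theta'')$ be a pair of Higgs fields on $Q^+$ and $N^-$ orthogonal to the image of $\tau$. A local section $a$ of $\mathfrak a$ induces endomorphisms $a'$ of $Q^+$ and $a''$ of $N^-$. The homomorphism $\mathfrak a\to K_C$ given by $a\mapsto\tr(\theta'a')+\tr(\theta''a'')$ defines a linear form on $H^1(\mathfrak a)$. This form vanishes on the kernel of $H^1(\mathfrak a)\to\End(V)\otimes H^1(\OO_C)$, since each class in that kernel comes from a tangent vector to $Y$. By Serre duality there is thus a Higgs field $\theta$ on $V\otimes\OO_C$ such that
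\[\tr(\theta a)=\tr(\theta'a')+\tr(\theta''a'')\]
for all local sections $a$ of $\mathfrak a$. Outside $S$, this says that $\theta$ preserves $N$ and induces $\theta'$ on $Q$ and $\theta''$ on $N$. So $\theta$ preserves $N$ everywhere, and the induced fields preserve $Q^+$ and $N^-$, hence the lines $\mu_x$ and $\lambda_x$. As the system is good, $\theta$ is scalar. The pairs $(\theta',\theta'')$ therefore form a space of dimension $\leq g$.
\end{proof}

The dual of a good system with invariants $(k,l;d)$ is a good system with invariants $(l,k;d)$. Together with the next lemma, this allows us to run the Euclidean algorithm on $(k,l)$.

\begin{lem}\label{euclid}
If there is a good system with invariants $(k,l;d)$, there is one with invariants $(k,k+l;d+kg)$.
\end{lem}

\begin{proof}
Let $D$ be a sum of $g$ general points, so that $D\cap S=\varnothing$ and $H^0(K_C)\to K_C|_D$ is bijective. Since $H^1(Q)=0$, there is a subspace $U\subset H^0(Q(D))$ such that $U\otimes\OO_D\to Q(D)|_D$ is bijective. Put $V'=V\oplus U$. The map $V'\otimes\OO_C\to Q(D)$ is surjective, and its kernel $N'$ contains $N=N'\cap(V\otimes\OO_C)$ as a subbundle. We keep $S$ and the $\mu_x$, and choose lines $\lambda'_x\subset N_x'^{\,*}$ which map onto the $\lambda_x$.

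By construction $U\otimes H^0(K_C)\to(Q(D)\otimes K_C)|_D$ is bijective. Hence:
\begin{itemize}
\item[$(*)$] an element of $V'\otimes H^0(K_C)$ whose image in $H^0(Q(D)\otimes K_C)$ lies in $H^0(Q\otimes K_C)$ belongs to $V\otimes H^0(K_C)$.
\end{itemize}
In particular $H^0(N'\otimes K_C)=H^0(N\otimes K_C)=0$. Also $H^1(Q(D))=0$, so we have a system with the required invariants.

Let $\theta$ be a Higgs field on $V'\otimes\OO_C$ preserving $N'$ and the lines. It induces a Higgs field on $Q(D)$, and any such field preserves the subsheaf $Q$. By $(*)$, $\theta$ preserves $V\otimes\OO_C$. Its restriction preserves $N$, the $\mu_x$ and the $\lambda_x$, hence equals $w\cdot\mathrm{Id}$ for some $w\in H^0(K_C)$. Then $\theta-w\cdot\mathrm{Id}$ induces $0$ on $Q(D)$. So it maps $V'$ into $H^0(N'\otimes K_C)=0$, and $\theta$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $k$ be the rank of the subbundle, $l=r-k$ and $h=\gcd(k,l)$. The pair $(k,l)$ is obtained from $(h,h)$ by repeated use of Lemma \ref{euclid} and of duality, and these operations preserve $d-(k+l)g$. By Lemma \ref{dom}, it suffices to find good systems with invariants $(1,1;g+1)$ and $(h,h;2hg+1)$.

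Let $L_1,\dots,L_h$ be general line bundles of degree $g+1$. They are pairwise non-isomorphic, nonspecial, and generated by the $2$-dimensional spaces $V_i=H^0(L_i)$. We take
\[V=\bigoplus V_i,\qquad Q=\bigoplus L_i,\qquad N=\bigoplus L_i^{-1}.\]
Since $H^0(N\otimes K_C)=0$, a Higgs field $\theta$ on $V\otimes\OO_C$ preserving $N$ is determined by the field it induces on $Q$. The latter is a matrix with entries $\theta_{ji}\in H^0(L_i^{-1}\otimes L_j\otimes K_C)$. For $h=1$ this shows that $\theta$ is scalar, so $S=\varnothing$ gives a good system with invariants $(1,1;g+1)$.

For any $h$, let $S$ consist of $h(g-1)+1$ general points, so that $\deg Q+\#S=2hg+1$. Choose disjoint subsets $S_1,\dots,S_h$ of $S$ with $g-1$ elements each. Put $\mu_x=(L_i)_x$ for $x\in S_i$, and choose $\mu_x$ arbitrarily at the remaining point. For all $x\in S$ take a line $\lambda_x\subset\bigoplus(L_i)_x$ which lies in no coordinate hyperplane.

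Suppose that $\theta$ preserves these lines. For $j\neq i$, the entry $\theta_{ji}$ belongs to a space of sections of dimension $g-1$ and vanishes on $S_i$, so it is zero. Thus $\theta=\bigoplus w_i\cdot\mathrm{Id}_{V_i}$ with $w_i\in H^0(K_C)$. Since $\theta$ preserves the $\lambda_x$, the forms $w_i$ agree on $S$, which contains at least $g$ general points. They are therefore equal, and the system is good.

Finally, the bundles of rank $r$ and degree $0$ whose subbundles all have degree $\leq rg$ form a bounded family.
\end{proof}

\begin{rem}\label{sharp}
Let $g\geq 1$ and $r\geq 2$. In the stack of rank $r$ bundles with trivial determinant, the closure of $\OO_C^r$ has codimension $(r^2-1)g$. The Harder--Narasimhan stratum of bundles of type $(L,N)$, with $L$ a line bundle of degree $d>0$ and $N$ semi-stable, has codimension $-\chi(L^{-1}\otimes N)=rd+(r-1)(g-1)$. For $d=(r-1)g$ this equals $(r^2-1)g-(r-1)$, so a general member of the stratum is not a limit of $\OO_C^r$. Hence the bound $(r-1)g$ in Theorem \ref{bound} cannot be lowered.
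\end{rem}

\section{Examples}\label{ex}

We return to the notation of Theorem \ref{hyp}, and recall that $\iota^*L\cong H^{\deg L}\otimes L^{-1}$ for a line bundle $L$. Let $E$ be a limit of $\OO_C^r$ which is not pulled back from $\PP^1$. Let $I$ be the first nonzero $I_j$ in \eqref{sym}. It is a vector bundle of rank $\leq r/2$, and we have a complex
\begin{equation}\label{cx}
I\hookrightarrow E\twoheadrightarrow\widetilde I.
\end{equation}

For $r=2$, write $\widetilde I=L^{-1}$. Then $I\cong L\otimes H^{g+1-\deg L}$ embeds in $\Ker(E\to L^{-1})\cong L$. This forces $\deg L\geq g+1$, hence $H^1(L^2)=0$ and $E\cong L\oplus L^{-1}$, in agreement with \cite[Proposition 3]{B}. In rank $3$ we get the following.

\begin{prop}\label{three}
Let $C$ be hyperelliptic, and let $E$ be a rank $3$ bundle with trivial determinant. Then $E$ is a limit of $\OO_C^3$ if and only if either $E$ is a direct sum of powers of $H$, or there exist a line bundle $L$ and nonzero homomorphisms
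\[\iota^*L\otimes H^{g+1}\longrightarrow E\longrightarrow L\]
whose composition is zero.
\end{prop}

\begin{proof}
The condition is necessary by \eqref{cx}, and sums of powers of $H$ are limits by Theorem \ref{hyp}. Suppose given a complex as in the statement. Replacing $L$ by the image of $E$, we may assume that the second map is surjective. Then $E$ is of type $(I,M,\widetilde I)$ with $I=\iota^*L\otimes H^{g+1}$. The sheaf $M$ has rank $1$, and its determinant is a power $H^a$ of $H$. If $D$ is the divisor of zeros of $I\to E$, we have $M\cong H^a(-D)\oplus\OO_D$. This is the graded sheaf of a filtration of $H^a$, so it lies in the closure of $\{H^a\}$. By Lemma \ref{open}, $E$ satisfies condition (iii) of Proposition \ref{main}.
\end{proof}

On any curve of genus $\geq 2$, choose a line bundle $\kappa$ with $\kappa^2\cong K_C$. Let $G$ be the nontrivial extension of $\kappa^{-1}$ by $\kappa$, and put $G_r=\operatorname{Sym}^{r-1}G$.

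\begin{prop}
The bundle $G_r$ is indecomposable. It is a limit of $\OO_C^r$ if $r=3$ and $C$ is hyperelliptic of genus $\geq 3$, and also if $r\geq 9$ and $C$ is any curve of genus $\geq 2$.
\end{prop}

\begin{proof}
The Harder--Narasimhan filtration of $G_r$ is of type $(\kappa^{r-1},\kappa^{r-3},\dots,\kappa^{1-r})$. The extension between two consecutive quotients is a nonzero multiple of the class of $G$ in $H^1(K_C)$. A direct sum decomposition would be compatible with this filtration, hence would split one of these extensions. So $G_r$ is indecomposable.

In the hyperelliptic case $K_C\cong H^{g-1}$. For $g\geq 3$ we apply Proposition \ref{three} with $L=K_C^{-1}$, using a nonzero map from $\iota^*L\otimes H^{g+1}\cong H^2$ to $K_C\subset G_3$. In general $G_r$ has a subbundle of degree $\lfloor r^2/4\rfloor(g-1)$. This exceeds $rg$ when $r\geq 9$ and $g\geq 2$, and Theorem \ref{bound} applies.
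\end{proof}

\begin{rem}
The rank $2$ classifications of \cite{B} are obtained by semi-continuity. This method does not suffice in higher rank, even for $g=1$. On an elliptic curve, let $E=L_1\oplus L_2\oplus M_1\oplus M_2$, where the line bundles $L_i$ of degree $2$ and $M_i$ of degree $-2$ are general subject to $\det E\cong\OO_C$.

We have $h^0(E\otimes F)\geq 4h^0(F)$ for every vector bundle $F$. Indeed we may assume $F$ indecomposable, hence semi-stable. The inequality is clear if $\deg F<0$, and follows from Riemann--Roch if $\deg F>0$. If $\deg F=0$, then $h^0(E\otimes F)=4\operatorname{rk}F\geq 4h^0(F)$.

However $E$ is not a limit of $\OO_C^4$. It is not pulled back from $\PP^1$, so it would fit in a complex \eqref{cx}. The slopes satisfy $\mu(I)\leq 2$ and $\mu(I)-4=\mu(\widetilde I)\geq -2$, so $I$ is $L_1$, $L_2$ or $L_1\oplus L_2$. Then one of the $\widetilde L_i\cong L_i^{-1}$ is a quotient of $E$, which is false for a general choice. This example also shows that the bound $rg$ in Theorem \ref{bound} is optimal for $g=1$ and $r=4$.
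\end{rem}

\end{document}
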